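\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Negative homotopy sheaves of the completed motivic sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\QQ{\overline{\Q}}
\def\CHhat{\widehat{CH}{}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tube}{tube}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

Morel's connectivity theorem says that the motivic sphere spectrum $S$ over a field has no homotopy sheaves in negative degrees \cite{Morelconn}. Most calculations, however, are made after completing at a prime number $\ell$. Over the complex numbers, the motivic Adams spectral sequence computes the homotopy groups of the completed sphere
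$$S^{\wedge}_\ell=\holim_m S/\ell^m$$
\cite{HKO}, and this spectrum is the basis of the applications of motivic methods to the classical stable stems \cite{GWX}. In topology, completion preserves connectivity. The proof does not carry over, because infinite products of sheaves are not exact; see \cite{Mattis} for one way of working around this difficulty. It seems not to have been known whether $S^\wedge_\ell$ is connective, or even bounded below.

We show that $S^\wedge_\ell$ is not bounded below. Over $\C$, for every prime $\ell$, it has a nonzero homotopy sheaf in every degree $-n\leq -2$. More precisely, the sheaf in degree $-n$ and weight $w$ is nonzero exactly when $w\geq n$ (Theorem \ref{sphere}). The same holds over every field that contains an algebraic closure of $\Q(t)$. The completions of $H\Z$ and $MGL$ are also unbounded, as is the completed sphere over $\R$. Likewise, a countable product of torsion objects in the heart of the homotopy $t$-structure need not be bounded below (Theorem \ref{products}).

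These results come from a theorem on algebraic cycles. For each $n\geq 2$, we construct a smooth complex variety $X$ of dimension $2n-1$ such that $CH^n(U)/\ell$ is infinite for every prime $\ell$ and {\it every }dense Zariski open subset $U$ of $X$ (Theorem \ref{chow}). Zero-cycles on a variety with a holomorphic form of top degree also cannot all be moved into one divisor. But zero-cycles of degree zero are divisible, so completion does not see them.

For $n=2$, varieties with $CH^2(X)/\ell$ infinite were found by Schoen for $\ell\equiv 1\pmod 3$ \cite{Schoenmod}, by Rosenschon and Srinivas for almost all $\ell$ \cite{RS}, and by Totaro for all $\ell$ \cite{Totaroinfinite}. A divisor contributes only a finite subgroup of $CH^2/\ell$, so these groups stay infinite on open subsets. Unboundedness requires such examples in arbitrarily large codimension. Blowing up or multiplying by a projective space does not give them, since the resulting cycles all lie on one divisor. I do not know of earlier examples with $n>2$.

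Our cycles are complex multiplication cycles on a fiber power of an elliptic surface. They were used by Schoen, and in higher dimensions over Shimura curves by Besser, to produce Griffiths groups of infinite rank \cite{SchoenCM, Besser}. The idea of proving non-divisibility by combining monodromy with a bound on the coniveau filtration is due to Bloch and Esnault \cite{BE}. Their bound comes from $p$-adic Hodge theory. Ours comes from a real torus that can be moved off any given divisor, a topological form of a degeneration argument of Gabber's \cite[Appendix]{CTG}. It works in all dimensions and for all primes at once.

We also show that $S^\wedge_\ell$ is not cellular, over any algebraically closed field in which $\ell$ is invertible (Theorem \ref{cellular}). Totaro had shown that an infinite product of rational spheres need not be cellular \cite[section 5]{Totaroadjoint}. Finite fields should behave differently: there the motivic Bass conjecture would make the completed sphere both connective and cellular (Theorem \ref{finitefield}).

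I do not determine the homotopy sheaves in degree $-1$ (Remark \ref{minusone}). Nor do I prove unboundedness over $\QQ$ or in positive characteristic.

\section{Notation}
\label{notation}

Throughout, $k$ is a perfect field and $\ell$ is a prime number invertible in $k$. A {\it variety }is an integral separated scheme of finite type over $k$. Let $SH(k)$ be the Morel--Voevodsky stable homotopy category, with spheres $S^{a,b}$, where $S^{1,0}$ is the simplicial circle, $S^{1,1}=G_m$, and $S=S^{0,0}$. For a spectrum $E$ and a smooth variety $U$, write
$$E^{a,w}(U)=[\Sigma^\infty U_+,S^{a,w}\wedge E].$$
These groups commute with sums and products in $E$, and together they detect isomorphisms.

The {\it homotopy sheaf }$\pi_i(E)_w$ of degree $i$ and weight $w$ is the Nisnevich sheaf associated to $U\mapsto E^{w-i,w}(U)$. Its stalk at the generic point of a smooth variety $X$ is
$$\pi_i(E)_w(k(X))=\varinjlim_U E^{w-i,w}(U),$$
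where $U$ runs over the dense open subsets of $X$. We call $E$ {\it $c$-connective }if $\pi_i(E)_w=0$ for all $i<c$ and all $w$. It is {\it connective }if it is $0$-connective, and {\it bounded below }if it is $c$-connective for some integer $c$. We use the following properties of Morel's homotopy $t$-structure \cite{Morelintro, Morelconn}, \cite[section 2]{Hoyois}.

\begin{itemize}
\item[(a)] A homotopy sheaf is zero if its stalks at all generic points are zero. A spectrum is zero if all its homotopy sheaves are zero.
\item[(b)] The sheaf $\pi_i(E)_w$ is the contraction of $\pi_i(E)_{w+1}$. So if it is nonzero, then $\pi_i(E)_{w'}\neq 0$ for all $w'\geq w$.
\item[(c)] The sphere $S^{a,b}$ is $(a-b)$-connective. Sums, cones and extensions of $c$-connective spectra are $c$-connective. The smash product of a $c$-connective and a $c'$-connective spectrum is $(c+c')$-connective.
\item[(d)] If $E$ is $c$-connective, then $E^{a,w}(U)=0$ for $a-w>\dim U-c$.
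\end{itemize}

For a ring $R$, the spectrum $HR$ represents motivic cohomology $H^{a,w}(U,R)$. For $U$ smooth, this group is zero if $w<0$ or $a>2w$, and $H^{2w,w}(U,R)=CH^w(U)\otimes R$. If $a>w$, each element vanishes on some dense open subset; thus $HR$ is connective. The Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky, says that
$$H^{a,w}(U,\Z/\ell^m)\to H^a_{\text{et}}(U,\mu_{\ell^m}^{\otimes w})$$
is bijective for $a\leq w$ and injective for $a=w+1$ \cite{Voevodsky}.

A spectrum is {\it cellular }if it lies in the localizing subcategory generated by the spheres $S^{a,b}$ \cite{DI}. A {\it finite cell spectrum }is one built from spheres by finitely many cones. We write $E_\Q$ for the rationalization of $E$, and $E^\wedge=E^\wedge_\ell=\holim_m E/\ell^m$ for its completion. Finally, we set
$$\CHhat^n(U)=\varprojlim_m CH^n(U)/\ell^m.$$

\section{Background on completions}
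\label{background}

In this section we reduce questions about $S^\wedge$ to questions about motivic cohomology. The cohomology theory represented by $H\Z^\wedge$ is described by the Milnor sequence
\begin{equation}
\label{milnor}
0\to {\varprojlim_m}^1 H^{a-1,w}(U,\Z/\ell^m)\to (H\Z^\wedge)^{a,w}(U)\to \varprojlim_m H^{a,w}(U,\Z/\ell^m)\to 0.
\end{equation}

Let $a_1,a_2,\ldots$ be polynomial generators of the Lazard ring, viewed as maps $a_i\colon S^{2i,i}\to MGL$, and put $H'=MGL/(a_1,a_2,\ldots)$. The first part of the next theorem is due to Hopkins, Morel and Hoyois \cite[Theorem 7.12]{Hoyois}. The second is due to Morel and Cisinski--D\'eglise \cite[Theorem 16.1.4, Corollary 16.2.14]{CD}.

\begin{theorem}
\label{quoted}
(1) The natural map $H'\to H\Z$ is an isomorphism after inverting the exponential characteristic of $k$.

(2) If $-1$ is a sum of squares in $k$, then $S_\Q\to H\Q$ is an isomorphism, and the category of rational spectra is equivalent to Voevodsky's category $DM(k;\Q)$.
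\end{theorem}

Say that $E$ has {\it finite type }if for each $c$ there is a finite cell spectrum $F_c$ and a map $F_c\to E$ with $c$-connective cone. By (d), a given finite cell spectrum has no nonzero maps to a sufficiently connective spectrum. So, after passing to a subsequence, we can lift the maps $F_c\to E$ to a sequence $F_0\to F_1\to\cdots$. Its homotopy colimit is $E$, by (a). The same lifting argument shows that the cone of a map between spectra of finite type has finite type.

The spectrum $MGL$ is connective and has finite type: the Schubert cells of the Grassmannians give it finitely many cells $S^{2i,i}$ for each $i\geq 0$ \cite[section 3]{Hoyois}, \cite[section 3]{RSO}. Hence each $MGL/(a_1,\ldots,a_c)$ has finite type. The map from this spectrum to $H'$ has $(c+1)$-connective cone, and so $H'$ has finite type too.

\begin{lemma}
\label{commute}
Let $E$ be a spectrum of finite type. For any family of connective spectra $Y_j$, the map
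$$E\wedge\prod_j Y_j\to\prod_j (E\wedge Y_j)$$
is an isomorphism. For $Y$ connective, $E\wedge Y^\wedge\to (E\wedge Y)^\wedge$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $E$ as the homotopy colimit of a sequence $F_c$ as above. Smashing with a finite cell spectrum commutes with products. Therefore
$$\Big(E\wedge\prod_jY_j\Big)^{a,w}(U)=\varinjlim_c\prod_j (F_c\wedge Y_j)^{a,w}(U).$$
The cone of $F_c\wedge Y_j\to E\wedge Y_j$ is $c$-connective. By (d), this map is bijective on cohomology of $U$ in bidegree $(a,w)$ once $c$ exceeds a bound that does not depend on $j$. That proves the first statement. The second follows, since $Y^\wedge$ is the fiber of a self-map of $\prod_m Y/\ell^m$.
\end{proof}

\begin{lemma}
\label{compare}
(1) If $E$ is connective and $i<0$, then $\pi_i(E^\wedge)_w$ is a sheaf of $\Q$-vector spaces.

(2) Suppose that $-1$ is a sum of squares in $k$. Then $(S^\wedge)_\Q\to (H\Z^\wedge)_\Q$ is an isomorphism, and this spectrum is a summand of $(MGL^\wedge)_\Q$.
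\end{lemma}

\begin{proof}
(1) Every prime other than $\ell$ acts invertibly on $E^\wedge$. The map $E\to E^\wedge$ is an isomorphism modulo $\ell$, so $\ell$ acts invertibly on its cone. Since $E$ is connective, that cone has the same homotopy sheaves as $E^\wedge$ in negative degrees.

(2) Lemma \ref{commute} and Theorem \ref{quoted}(1) give $H'\wedge S^\wedge\cong (H')^\wedge\cong H\Z^\wedge$. Now rationalize, using that $S_\Q\to H'_\Q$ is an isomorphism. The last statement holds because $S\to H\Z$ factors through $MGL$.
\end{proof}

\section{Chow groups of Zariski open subsets}
\label{cycles}

Here is the geometric result on which the paper rests.

\begin{theorem}
\label{chow}
Let $k$ be a field containing an algebraic closure of $\Q(t)$, and let $n\geq 2$. There is a smooth variety $X$ of dimension $2n-1$ over $k$, with subvarieties $Z_1,Z_2,\ldots$ of codimension $n$, such that the following hold for every prime $\ell$.

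(1) For every dense open subset $U$ of $X$, the cycles $Z_j$ generate an infinite subgroup of $CH^n(U)/\ell$.

(2) There are $b_1,b_2,\ldots\in\Z_\ell$ such that the element $\sum_j \ell^jb_jZ_j$ of $\CHhat^n(X)$ has nonzero image in $\CHhat^n(U)$ for every dense open subset $U$ of $X$.
\end{theorem}

We work over $\C$ until the last paragraph of the section. Put $r=n-1$. For $s\neq 0,1$, let $L_s$ be the Legendre elliptic curve
$$y^2=x(x-1)(x-s).$$
When $0<|s|<|x|<1$, one solution of this equation is
\begin{equation}
\label{branch}
y=\sqrt{-1}\;x\,(1-x)^{1/2}(1-s/x)^{1/2},
\end{equation}
where both square roots are the principal ones. Formula (\ref{branch}) lifts each circle $|x|=\rho$ with $|s|<\rho<1$ to a loop in $L_s$. Its class $\delta\in H_1(L_s,\Z)$ is independent of $\rho$.

For real $s$ with $0<s<1$, the class $\delta$ is, up to sign, that of the inverse image of the segment $[0,s]$. Together with the inverse image of $[s,1]$, it gives a basis of $H_1(L_s,\Z)$. The ratio of the second period to the first is $\pm\sqrt{-1}\,K(1-s)/K(s)$, where $K(s)=\int_0^{\pi/2}(1-s\sin^2\theta)^{-1/2}d\theta$. The quotient $K(1-s)/K(s)$ takes every positive real value. So for each integer $j\geq 1$ there is a number $c_j\in (0,1)$ and an isomorphism
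$$L_{c_j}\cong\C/(\Z+\Z j\sqrt{-1})$$
under which $\delta$ corresponds to $1$. The $c_j$ are distinct. Multiplication by $j\sqrt{-1}$ is an endomorphism $\varphi_j$ of $L_{c_j}$. Since this curve has complex multiplication, $c_j$ is algebraic and $\varphi_j$ is defined over $\QQ$.

Let $\Gamma_j\subset L_{c_j}^2$ be the graph of $\varphi_j$. Its intersection number with the torus $\delta\times\delta$ is $\pm\,\delta\cdot\varphi_{j*}\delta=\pm1$. Hence, in $L_{c_j}^{2r}$,
\begin{equation}
\label{intersection}
\delta^{2r}\cdot\Gamma_j^r=\pm 1.
\end{equation}

For $t\in\C^*$, consider the function
$$s(u)=t(u+u^{-1})$$
on $G_m$. Let $C_t\subset G_m$ be the open subset where $s(u)\neq 0,1$. Let $X_t\to C_t$ be the abelian scheme with fiber $L_{s(u)}^{2r}$ over $u$. Then $X_t$ is a smooth variety of dimension $2r+1=2n-1$. We write $(x_i,y_i)$, $1\leq i\leq 2r$, for the coordinates on the factors of the fiber.

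Now take $t$ transcendental, and put $X=X_t$. For each $j$, choose either of the two points of $C_t$ with $s(u)=c_j$, and let $Z_j$ be the subvariety $\Gamma_j^r$ of the fiber over that point. It has codimension $n$ in $X$. Both $X$ and the $Z_j$ are defined over the algebraic closure of $\Q(t)$.

We detect these cycles by their classes with supports. For a ring $R$, let
$$A(X,R)=\varinjlim_D H^{2n}(X,X-D;R),$$
where we use singular cohomology and $D$ runs over the Zariski closed subsets other than $X$. Every cycle of codimension $n$ has a class in $A(X,R)$. An algebraic equivalence between two such cycles takes place on a closed subset of codimension at least $n-1\geq 1$. So algebraically equivalent cycles have the same class \cite[Proposition 19.1.1]{Fulton}, and we obtain a homomorphism
$$\cl\colon CH^n(X)\otimes R\to A(X,R).$$
Its kernel is a step of the coniveau filtration on Chow groups; see \cite{Schreieder} for that filtration and its history.

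\begin{theorem}
\label{independent}
Let $M$ be a positive integer and $b_1,\ldots,b_q$ integers. If the class of $z=\sum_{j=1}^q b_jZ_j$ in $A(X,\Z/M)$ is zero, then $M$ divides every $b_j$.
\end{theorem}

The following lemma lets us assume that $t$ is small compared with a given divisor. It is needed because the equation of the divisor may depend on $t$.

\begin{lemma}
\label{torus}
Let $t\in\C$ be transcendental, let $f\in\C[u,x_1,\ldots,x_{2r}]$ be nonzero, and let $\epsilon>0$. Then there are $\sigma\in\Aut(\C/\QQ)$ and real numbers $R>1$ and $0<\rho_i<1$ such that $\sigma(f)$ has no zero on the torus
$$|u|=R,\quad |x_1|=\rho_1,\quad\ldots,\quad |x_{2r}|=\rho_{2r},$$
and $|\sigma(t)|(R+R^{-1})<\min(\epsilon,\rho_1,\ldots,\rho_{2r})$.
\end{lemma}

\begin{proof}
Let $\P^N$ be the projective space of polynomials of degree at most $\deg f$. Let $P\subset\P^1\times\P^N$ be the smallest subvariety defined over $\QQ$ that contains the point $(t,[f])$. It is projective and dominates $\P^1$, so it contains a point $(0,[f_0])$.

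Choose positive real numbers $e_0,\ldots,e_{2r}$ that are linearly independent over $\Q$, and put $R=\exp(\lambda e_0)$ and $\rho_i=\exp(-\lambda e_i)$. For $\lambda$ large, one term of $f_0$ is greater in absolute value on the torus than all the others together. Fix such a $\lambda$. Every polynomial whose class in $\P^N$ is close enough to $[f_0]$ then has no zero on the torus.

The orbit of $(t,[f])$ under $\Aut(\C/\QQ)$ consists of the points of $P(\C)$ that lie on no smaller subvariety defined over $\QQ$. There are countably many such subvarieties, each nowhere dense. By Baire's theorem, the orbit is dense in the classical topology. Choose $\sigma$ taking $(t,[f])$ sufficiently close to $(0,[f_0])$.
\end{proof}

\begin{proof}
(Theorem \ref{independent}) All cohomology in this proof has coefficients $\Z/M$. Let $Y_t\subset X_t$ be the complement of the fibers on which $s(u)\in\{c_1,\ldots,c_q\}$. Let
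$$N_t\subset H^{2n-1}(Y_t)$$
be the subgroup of classes that vanish on some dense Zariski open subset. We will find a homology class that annihilates $N_t$, move it by monodromy, and pair the result with an element of $N_t$ obtained from $z$.

\medskip
\noindent{\it Step 1: choice of $t$.} The group $N_t$ is finite, so all its elements vanish on a single dense open subset of $Y_t$. The part of $X_t$ where all $x_i$ are finite is a finite cover of $C_t\times A^{2r}$. So we can take this open subset to be
$$U_f=\{x_1,\ldots,x_{2r}\neq\infty,\ f(u,x_1,\ldots,x_{2r})\neq 0\}$$
for some nonzero polynomial $f$.

Apply Lemma \ref{torus} with $\epsilon=\min(c_1,\ldots,c_q)$. The automorphism $\sigma$ gives an isomorphism of schemes $X_t\cong X_{\sigma(t)}$. It takes $Y_t$ to $Y_{\sigma(t)}$ and $U_f$ to $U_{\sigma(f)}$. It takes $Z_j$ to the subvariety $\Gamma_j^r$ in one of the two fibers with $s(u)=c_j$. Cohomology with finite coefficients and cycle classes with supports can be computed in the \'etale topology, and $\sigma$ fixes the roots of unity. So $\sigma$ preserves the hypothesis on $z$ and takes $N_t$ onto $N_{\sigma(t)}$.

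Replacing $(t,f)$ by $(\sigma(t),\sigma(f))$, we can therefore assume that $f$ has no zero on the torus $|u|=R$, $|x_i|=\rho_i$, and that
\begin{equation}
\label{small}
|t|(R+R^{-1})<\min(c_1,\ldots,c_q,\rho_1,\ldots,\rho_{2r}).
\end{equation}

\medskip
\noindent{\it Step 2: a class that annihilates $N_t$.} Define
$$\Omega_t=\{u\in\C^*: 0<|s(u)|<1\},\qquad \Omega'_t=\Omega_t-s^{-1}\{c_1,\ldots,c_q\}.$$
Taking $|x_i|=|s(u)|^{1/2}$ and defining $y_i$ by (\ref{branch}) gives an embedding
$$\Omega_t\times (S^1)^{2r}\to X_t,$$
which depends continuously on $t$. In each fiber its image has class $\delta^{2r}$. Taking the product with $(S^1)^{2r}$ defines a homomorphism
$$\tube\colon H_1(\Omega'_t,\Z)\to H_{2n-1}(Y_t,\Z).$$

Let $\alpha$ be the circle $|u|=R$. The function $s$ vanishes only at $\pm\sqrt{-1}$, so (\ref{small}) shows that $\alpha$ lies in $\Omega'_t$, and that $|s(u)|<\rho_i$ on $\alpha$. Over $\alpha$, we can move the radius $|x_i|$ from $|s(u)|^{1/2}$ to $\rho_i$, staying in the range where (\ref{branch}) is defined. This is a homotopy in $Y_t$ from $\alpha\times(S^1)^{2r}$ to a torus contained in $U_f$. Hence $\tube(\alpha)$ annihilates $N_t$.

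\medskip
\noindent{\it Step 3: monodromy.} Let $T$ be the complement in the affine line over $\QQ$ of the points $0$, $\pm 1/2$ and $\pm c_j/2$ for $1\leq j\leq q$. As the parameter varies in $T$, the solutions of $s(u)\in\{0,1,\infty,c_1,\ldots,c_q\}$ remain distinct. So the varieties $Y_t$ form a family $Y\to T$ which is smooth and proper over the complement in $\P^1\times T$ of a divisor finite \'etale over $T$. In particular, $Y(\C)\to T(\C)$ is a fiber bundle, and the cohomology of its fibers is a locally constant \'etale sheaf on $T$.

The action of $\pi_1(T(\C),t)$ on $H^{2n-1}(Y_t)$ factors through the \'etale fundamental group of $T$. Since $t$ is transcendental, that group is a quotient of $\Aut(\C/\QQ(t))$. These field automorphisms permute the dense open subsets of $Y_t$, and so they preserve $N_t$. Thus monodromy preserves $N_t$, and hence also its annihilator in homology.

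We now compute the monodromy of $\alpha$. For $t\in T(\C)$ with $|t|<1/2$, the two branch values $\pm 2t$ of $s\colon\P^1\to\P^1$ lie in the unit disc. So the set $|s(u)|\geq 1$ is a union of two disjoint closed discs, one containing $0$ and one containing $\infty$. The planar domain $\Omega'_t$ is the complement of these discs, the points $\pm\sqrt{-1}$, and the $2q$ points with $s(u)\in\{c_1,\ldots,c_q\}$. These domains form a locally trivial family as $t$ varies. A class in $H_1(\Omega'_t,\Z)$ is determined by its winding numbers around $0$, $\pm\sqrt{-1}$ and those $2q$ points, and the winding numbers are constant under parallel transport.

The two solutions of $s(u)=c_j$ are the roots of $tu^2-c_ju+t$. Their product is $1$. For our value of $t$, neither lies in the annulus $R^{-1}\leq |u|\leq R$, by (\ref{small}). Call them $u_j^+$ and $u_j^-$, with $|u_j^+|>R$. Then $\alpha$ winds once around $u_j^-$ and does not wind around $u_j^+$.

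Fix $j$. Let $\gamma$ be a loop based at $t$, within the part of $T(\C)$ of absolute value less than $1/2$, which winds once around $c_j/2$ and zero times around the other points $\pm c_i/2$. The discriminant of $tu^2-c_iu+t$ is $c_i^2-4t^2$. So $\gamma$ exchanges $u_j^+$ with $u_j^-$ and fixes $u_i^{\pm}$ for $i\neq j$. The points $0$ and $\pm\sqrt{-1}$ do not move. Comparing winding numbers, we find that
$$\gamma_*\alpha=\alpha+\beta_j^+-\beta_j^-,$$
where $\beta_j^{\pm}$ is a small counterclockwise circle around $u_j^\pm$. Both $\tube(\alpha)$ and $\gamma_*\tube(\alpha)=\tube(\gamma_*\alpha)$ annihilate $N_t$. Therefore
\begin{equation}
\label{equal}
\langle\theta,\tube(\beta_j^+)\rangle=\langle\theta,\tube(\beta_j^-)\rangle\quad\text{for all }\theta\in N_t.
\end{equation}

\medskip
\noindent{\it Step 4: conclusion.} The cycle $z$ is supported outside $Y_t$, and so it has a class $[z]$ in $H^{2n}(X_t,Y_t)$. By hypothesis, there is a dense open subset $V\subset Y_t$ such that $[z]$ maps to zero in the exact sequence
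$$H^{2n-1}(Y_t,V)\to H^{2n}(X_t,Y_t)\to H^{2n}(X_t,V).$$
Lift $[z]$ to $H^{2n-1}(Y_t,V)$, and let $\theta$ be the image of the lift in $H^{2n-1}(Y_t)$. Then $\theta$ is in $N_t$, and its coboundary is $[z]$.

The cycle $\tube(\beta_j^\pm)$ bounds $\Delta^\pm\times(S^1)^{2r}$ in $X_t$, where $\Delta^\pm$ is a small disc around $u_j^\pm$. So $\langle\theta,\tube(\beta_j^\pm)\rangle$ is, up to sign, the intersection number of $z$ with $\Delta^\pm\times(S^1)^{2r}$. This equals the intersection number, in the fiber over $u_j^\pm$, of $\delta^{2r}$ with the part of $z$ lying in that fiber. By (\ref{intersection}), the number is $\pm b_j$ for the fiber containing $Z_j$. It is zero for the other fiber. Equation (\ref{equal}) now says that $b_j=0$ in $\Z/M$.
\end{proof}

\begin{proof}
(Theorem \ref{chow}) First let $k=\C$. Let $U=X-D$ be a dense open subset. By the localization sequence, the kernel of $CH^n(X)/\ell\to CH^n(U)/\ell$ is generated by cycles on $D$. Its image in $A(X,\F_\ell)$ is finite, because $H^{2n}(X,U;\F_\ell)$ is finite. The $Z_j$ are linearly independent in $A(X,\F_\ell)$ by Theorem \ref{independent}. This proves (1).

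For (2), consider the $\Z_\ell$-linear map
$$\cl\colon\CHhat^n(X)\to\widehat{A}:=\varprojlim_m A(X,\Z/\ell^m).$$
Let $G\subset\widehat A$ be the $\Z_\ell$-submodule generated by the classes of the subvarieties of codimension $n$. (We do not take its closure.) Cycles on $X$ modulo algebraic equivalence form a countable group, as one sees from the Chow varieties of a projective compactification. So $G$ is countably generated.

Suppose that an element $z$ of $\CHhat^n(X)$ restricts to zero on $U=X-D$. We claim that $\cl(z)$ is in $G$. The group $H^{2n}(X,U;\Z)$ is finitely generated, so its subgroup of classes of cycles on $D$ is generated by finitely many cycles $W_1,\ldots,W_p$. For each $m$, consider the set of $(e_1,\ldots,e_p)\in\Z_\ell^p$ such that $z$ and $\sum e_iW_i$ have the same class in $A(X,\Z/\ell^m)$. This set is closed, and it is nonempty by the localization sequence. The sets decrease as $m$ grows, so by compactness they have a common point. That proves the claim.

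By Theorem \ref{independent}, the homomorphism
$$\prod_{j\geq 1}\Z_\ell\to\widehat A,\qquad (b_j)\mapsto\cl\Big(\sum_j\ell^jb_jZ_j\Big)$$
is injective: an element of the kernel has $\ell^jb_j\equiv 0\pmod{\ell^m}$ for all $j$ and $m$. The $\Z_\ell$-module $\prod_j\Z_\ell$ is not countably generated, since its quotient $\prod_j\F_\ell$ is uncountable. But every submodule of $G$ is countably generated, because $\Z_\ell$ is noetherian. So some sequence $(b_j)$ maps to an element outside $G$. By the claim, it satisfies (2).

Finally, let $k$ be any field containing $k_0=\overline{\Q(t)}$. Fix an embedding $k_0\subset\C$, and use the same $X$, $Z_j$ and $b_j$. A failure of (1) or (2) over $k$ involves one open subset and countably many rational equivalences. These are defined over a countable subfield of $k$ containing $k_0$. That subfield embeds in $\C$ over $k_0$, which contradicts the case already proved.
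\end{proof}

\section{Homotopy sheaves of the completed sphere}

\begin{theorem}
\label{sphere}
Let $k$ be a field containing an algebraic closure of $\Q(t)$, for example $k=\C$. Let $\ell$ be any prime number, and let $n\geq 2$. Then
$$\pi_{-n}(S^\wedge_\ell)_w\cong\pi_{-n}(H\Z^\wedge_\ell)_w$$
is a sheaf of $\Q$-vector spaces, and it is nonzero if and only if $w\geq n$. None of the spectra $S^\wedge_\ell$, $H\Z^\wedge_\ell$ and $MGL^\wedge_\ell$ is bounded below.
\end{theorem}

\begin{proof}
By Lemma \ref{compare}, the two sheaves are rational and isomorphic, and they are summands of $\pi_{-n}(MGL^\wedge)_w$. So it is enough to treat $H\Z^\wedge$.

Take $X$ as in Theorem \ref{chow}. By the Milnor sequence (\ref{milnor}), we have a surjection
$$\pi_{-n}(H\Z^\wedge)_n(k(X))=\varinjlim_U\,(H\Z^\wedge)^{2n,n}(U)\to\varinjlim_U\CHhat^n(U).$$
The last group is nonzero by Theorem \ref{chow}(2). So the sheaf is nonzero for $w=n$, and hence for all $w\geq n$ by property (b) in section \ref{notation}.

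Now let $w<n$, and put $a=w+n>2w$. For any smooth variety $U$, the groups $H^{a,w}(U,\Z/\ell^m)$ are zero. The groups $H^{a-1,w}(U,\Z/\ell^m)$ are either zero or equal to $CH^w(U)/\ell^m$. In both cases the transition maps are surjective, so their $\varprojlim^1$ vanishes. By (\ref{milnor}), $(H\Z^\wedge)^{a,w}(U)=0$. Thus $\pi_{-n}(H\Z^\wedge)_w=0$.
\end{proof}

In terms of motivic complexes, $\Z/\ell^m(w)$ has no cohomology sheaves above degree $w$, while $R\varprojlim_m\Z/\ell^m(w)$ has a nonzero cohomology sheaf in each degree from $w+2$ to $2w$.

\begin{corollary}
Over the real numbers, $\pi_{-n}(S^\wedge_\ell)_w\neq 0$ for every prime $\ell$ and all $w\geq n\geq 2$.
\end{corollary}

\begin{proof}
Since $\Spec\C\to\Spec\R$ is smooth, base change $SH(\R)\to SH(\C)$ has a left adjoint, and so it commutes with completion. A smooth complex variety $U$ is also a smooth variety over $\R$. By adjunction, the group $(S^\wedge)^{a,w}(U)$ is the same from both points of view. Now apply Theorem \ref{sphere}.
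\end{proof}

\begin{remark}
These sheaves cannot be seen in calculations over the base field $\C$. When $w\geq\dim U$, Suslin showed that $H^{a,w}(U,\Z/\ell^m)$ agrees with \'etale cohomology for all $a$ \cite{Suslin}. So it is finite, and it is zero if $U$ is affine and $a>w$. By (\ref{milnor}), the negative homotopy sheaves of $S^\wedge$ in weight $w$ vanish on all function fields of dimension at most $w$ over $\C$.
\end{remark}

\begin{remark}
\label{minusone}
Degree $-1$ is a question of another kind. Over $\C$, the Beilinson--Lichtenbaum conjecture identifies $H^{w+1,w}(U,\Z/\ell^m)$ with the group of classes in $H^{w+1}(U,\Z/\ell^m)$ that are supported on a divisor. So $\pi_{-1}(S^\wedge)_w$ vanishes if and only if every class in $H^{w+1}(U,\Z_\ell)$, for $U$ smooth, which is supported on some divisor modulo each power of $\ell$ is itself supported on a divisor. I do not know whether that holds.
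\end{remark}

\section{Products of connective spectra}

Let $K^M/\ell$ be the object in the heart of the homotopy $t$-structure given by unramified Milnor $K$-theory modulo $\ell$. Thus $(K^M/\ell)^{a,w}(U)=H^{a-w}(U,K^M_w/\ell)$.

\begin{theorem}
\label{products}
Let $k$ be a field containing an algebraic closure of $\Q(t)$, and let $\ell$ be a prime number. For $E$ equal to $K^M/\ell$ or $H\F_\ell$, the product $\prod_{j=1}^\infty E$ has a nonzero homotopy sheaf in every degree at most $-2$. The products $\prod_{j=1}^\infty S/\ell$ and $\prod_{j=1}^\infty S$ are not bounded below.
\end{theorem}

\begin{proof}
For both choices of $E$, we have $E^{2n,n}(U)=CH^n(U)/\ell$ for $U$ smooth; for $K^M/\ell$, this is Bloch's formula \cite{Rost}. Let $n\geq 2$, and take $X$ and $Z_j$ as in Theorem \ref{chow}. The sequence $(Z_1,Z_2,\ldots)$ is an element of $(\prod E)^{2n,n}(X)$. By Theorem \ref{chow}(1), it does not vanish on any dense open subset. So $\pi_{-n}(\prod E)_n\neq 0$.

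In characteristic zero $H\Z\cong H'$ has finite type, and so Lemma \ref{commute} gives
$$H\Z\wedge\prod S/\ell\cong\prod H\F_\ell.$$
Since $H\Z$ is connective, it follows that $\prod S/\ell$ is not bounded below. That spectrum is the cone of multiplication by $\ell$ on $\prod S$, so $\prod S$ is not bounded below either.
\end{proof}

\section{Completions of cellular spectra}

The next result needs only motivic cohomology in weights at most $1$. As in Totaro's argument for products \cite[sections 4 and 5]{Totaroadjoint}, we pass to rational motives and test on an elliptic curve. Here the obstruction comes from the torsion points of the curve, so the result also covers the algebraic closure of a finite field.

\begin{theorem}
\label{cellular}
Let $k$ be an algebraically closed field and $\ell$ a prime number invertible in $k$. Then $S^\wedge_\ell$, $H\Z^\wedge_\ell$ and $MGL^\wedge_\ell$ are not cellular.
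\end{theorem}

\begin{proof}
Cellular spectra are closed under rationalization and summands. So, by Lemma \ref{compare}, it suffices to show that $B=(H\Z^\wedge)_\Q$ is not cellular. Suppose that it is. By Theorem \ref{quoted}(2), we can view $B$ as a mixed Tate motive, meaning an object of the localizing subcategory of $DM(k;\Q)$ generated by the $\Q(j)$.

By (\ref{milnor}), $B^{a,w}(k)$ is zero for $w<0$. For $w=0$ and $w=1$, it is isomorphic to $\Q_\ell$ if $a=0$ and is zero otherwise. On the other hand, let $C$ be an elliptic curve over $k$. Then $H^{1,1}(C,\Z/\ell^m)=\Pic(C)[\ell^m]$, and so $B^{1,1}(C)\cong\Q_\ell^2$. We will show that $B^{1,1}(C)=0$, a contradiction.

Let $B_0=B^{0,0}(k)\otimes_\Q\Q(0)$, and let $B'$ be the cone of the natural map $B_0\to B$. Then $(B')^{a,w}(k)=0$ for $w\leq 0$. In weight $1$, the cohomology of $k$ with coefficients in $B_0$ is $k^*\otimes\Q_\ell$, in degree $1$. Therefore $(B')^{a,1}(k)=0$ for $a\neq 0$. Let $B_1=(B')^{0,1}(k)\otimes_\Q\Q(-1)$, and let $B''$ be the cone of the natural map $B_1\to B'$. This is a mixed Tate motive with $(B'')^{a,w}(k)=0$ for all $w\leq 1$.

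We claim that $B''$ belongs to the localizing subcategory $\mathcal{L}$ generated by the $\Q(j)$ with $j\leq -2$. These generators are compact, so the inclusion of $\mathcal L$ has a right adjoint \cite{Neeman}. That gives an object $L$ of $\mathcal{L}$ and a map $L\to B''$ which is an isomorphism on the cohomology of $k$ in all weights $w\geq 2$. Motivic cohomology vanishes in negative weights, so every object of $\mathcal L$ has zero cohomology in weights $w\leq 1$, on every smooth variety. Hence the cone of $L\to B''$ is a mixed Tate motive that receives no nonzero map from any $\Q(j)[i]$. So the cone is zero, proving the claim.

It follows that $(B'')^{a,1}(C)=0$ for all $a$. Also $B_1^{1,1}(C)=0$, because $H^{1,0}(C,\Q)=0$. So $(B')^{1,1}(C)=0$, which means that $B_0^{1,1}(C)\to B^{1,1}(C)$ is surjective. Every unit on $C$ is constant, so $B_0^{1,1}(C)=B_0^{1,1}(k)$. The surjection therefore factors through $B^{1,1}(k)=0$. Thus $B^{1,1}(C)=0$, as we wanted.
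\end{proof}

\section{The completed sphere over finite fields}

We end by showing that a failure of finite generation is necessary for results of this kind. For products with finite coefficients, there is an exact criterion.

\begin{theorem}
Let $k$ be a finite field or an algebraically closed field. Then $\prod_{j=1}^\infty H\F_\ell$ is connective if and only if $H^{a,w}(X,\F_\ell)$ is finite for all smooth varieties $X$ over $k$ and all integers $a$ and $w$.
\end{theorem}

\begin{proof}
Suppose that these groups are finite. For $a>w$, the whole group $H^{a,w}(X,\F_\ell)$ then vanishes on one dense open subset, and so does any product of copies of it. By property (a), $\prod H\F_\ell$ is connective.

Conversely, suppose that the product is connective. We prove finiteness by induction on $\dim X$. For $a\leq w$, the group $H^{a,w}(X,\F_\ell)$ is an \'etale cohomology group, which is finite by our assumption on $k$. Let $a>w$, and suppose that the group contains an infinite sequence of distinct elements. By connectivity, they all vanish on one dense open subset $X-D$. So they come from motivic cohomology with supports in $D$. Stratify $D$ by smooth varieties. Localization, purity and the inductive hypothesis show that the cohomology with supports in $D$ is finite in each bidegree. This is a contradiction.
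\end{proof}

The {\it motivic Bass conjecture }for a finite field $k$ says that $H^{a,w}(X,\Z)$ is finitely generated for all smooth varieties $X$ over $k$ and all $a$ and $w$ \cite[Conjecture 37]{Kahn}.

\begin{theorem}
\label{finitefield}
Let $k$ be a finite field for which the motivic Bass conjecture holds, and let $\ell$ be a prime invertible in $k$. Then $S^\wedge_\ell$ is the Moore spectrum of the abelian group $\Z_\ell$ in $SH(k)$. In particular, it is connective and cellular.
\end{theorem}

\begin{proof}
The Moore spectrum $P$ is the cone of the map between sums of copies of $S$ given by a free resolution of the abelian group $\Z_\ell$. So it is connective and cellular. The map $S\to P$ given by $1\in\Z_\ell$ is an isomorphism modulo $\ell$, and hence $S^\wedge\cong P^\wedge$. It remains to show that the cone $Q$ of $P\to P^\wedge$ is zero. Every prime number acts invertibly on $Q$.

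Since $\Z_\ell$ is flat over $\Z$, Theorem \ref{quoted}(1) gives
$$(H'\wedge P)^{a,w}(X)\cong H^{a,w}(X,\Z)\otimes\Z_\ell.$$
By hypothesis, these are finitely generated $\Z_\ell$-modules. It follows that $H'\wedge P$ maps isomorphically to its completion. That completion is $H'\wedge P^\wedge$, by Lemma \ref{commute}. So $H'\wedge Q=0$. But $Q$ is rational and $H'_\Q\cong S_\Q$ by Theorem \ref{quoted}. Therefore $Q=0$.
\end{proof}

\end{document}
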